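\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\W}{\mathcal{W}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{A short proof of the second variation formula for Perelman's
$\W$-functional along K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pali's formula for the Hessian of Perelman's
$\W$-functional along variations of K\"ahler structures. The Hessian is written
in terms of the covariant exterior derivative of the variation of the metric.
Along the variations in question this $2$-form has type $(1,1)$, and the formula
follows from one orthogonal decomposition. The argument also gives the correction
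term for arbitrary families of K\"ahler structures. We specify the normalization
under which the formula holds and we correct a misprint in its special case.
\end{abstract}

\section{Introduction}

At a shrinking Ricci soliton, the second variation of Perelman's entropy
\cite{Per} was computed by Cao-Hamilton-Ilmanen \cite{C-H-I}, Cao-Zhu
\cite{Ca-Zhu} and Tian-Zhu \cite{Ti-Zhu}. Pali \cite{Pal1} fixed the volume form
and computed the Hessian of the $\W$-functional at an arbitrary metric. His main
result expresses this Hessian along variations of K\"ahler structures. Related
variation formulas, with applications to stability, appear in \cite{Pal2} and
\cite{Pal3}. The only earlier proof of the main result of \cite{Pal1} known to us
is the original one. Our purpose is to give a simpler one.

Let $X$ be a compact oriented manifold of dimension $m$ with a smooth volume form
$\Omega>0$. To a Riemannian metric $g$, with Levi-Civita connection $\nabla$, we
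associate
\[
f:=\log\frac{dV_g}{\Omega}\,,\qquad
\rho:=\Ric_g(\Omega)=\Ric(g)+\nabla df\,,\qquad \rho^*:=g^{-1}\rho\,.
\]
Thus $\rho$ is the $\Omega$-Bakry-Emery-Ricci tensor. On the space of Riemannian
metrics we consider the functional and the Riemannian structure
\[
\W_\Omega(g):=\int_X\big(|\nabla f|^2+\Scal_g+2f-m\big)\,\Omega\,,\qquad
G_g(u,v):=\int_X\langle u,v\rangle_g\,\Omega\,.
\]
The Hessian of $\W_\Omega$ with respect to $G$ is denoted by
$\nabla_GD\,\W_\Omega$.

Let $(e_i)$ be a $g$-orthonormal frame. For a $T_X$-valued bilinear form $P$ and
for $T_X$-valued $2$-forms $\alpha,\beta$ we use the usual metrics
\[
|P|^2:=\sum_{i,j}|P(e_i,e_j)|^2\,,\qquad
\langle\alpha,\beta\rangle_\Lambda:=\sum_{i<j}
g\big(\alpha(e_i,e_j),\beta(e_i,e_j)\big)\,.
\]
We put $P^\tau(\xi,\eta):=P(\eta,\xi)$ and $\Alt P:=P-P^\tau$, so that
\begin{equation}\label{alt}
|\Alt P|_\Lambda^2=|P|^2-\langle P,P^\tau\rangle\,.
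\end{equation}
For an endomorphism section $E$ of $T_X$ we write
$\nabla E(\xi,\eta):=(\nabla_\xi E)\eta$. Its covariant exterior derivative is
$d^\nabla E:=\Alt\nabla E$. We start from the following form of the Riemannian
formula \cite[Theorem 1]{Pal1}.

\begin{theorem}\label{riem}
Let $g$ be a Riemannian metric over $X$, let $v$ be a smooth symmetric $2$-tensor
and let $V:=g^{-1}v$. Then
\begin{equation}\label{hess}
\nabla_GD\,\W_\Omega(g)(v,v)=\int_X\Big[\Tr(V^2\rho^*)
+\frac12\,|\nabla V|^2-|d^\nabla V|_\Lambda^2\Big]\,\Omega\,.
\end{equation}
\end{theorem}

Following \cite{Pal1}, we denote by $\mathbb{F}_g$ the space of those $v$ for
which $d^\nabla V=0$. When $(g,J)$ is a K\"ahler structure we set
\[
\nabla^{1,0}_\xi E:=\tfrac12\big(\nabla_\xi E-J\nabla_{J\xi}E\big)\,,\qquad
\nabla^{0,1}_\xi E:=\tfrac12\big(\nabla_\xi E+J\nabla_{J\xi}E\big)\,,
\]
and $\partial E:=\Alt\nabla^{1,0}E$, $\db E:=\Alt\nabla^{0,1}E$. These last two
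operators are written $\partial^g_{T_{X,J}}$ and $\db_{T_{X,J}}$ in \cite{Pal1}.
We also split $V=B+A$ into its $J$-linear and $J$-anti-linear parts
\[
B:=\tfrac12(V-JVJ)\,,\qquad A:=\tfrac12(V+JVJ)\,.
\]
Both are $g$-symmetric. We can now state \cite[Theorem 2]{Pal1}.

\begin{theorem}[Main result]\label{main}
Let $(X,g,J)$ be a compact K\"ahler manifold with a smooth volume form
$\Omega>0$. Let $(g_t,J_t)_t$ be a smooth family of K\"ahler structures with
$(g_0,J_0)=(g,J)$ and with $\dot J_0$ symmetric with respect to $g$. Then
$v:=\dot g_0$ satisfies
\begin{align}
\nabla_GD\,\W_\Omega(g)(v,v)
&=\int_X\Big[\Tr(V^2\rho^*)+\frac12\,|\nabla^{0,1}A|^2\Big]\,\Omega\nonumber\\
&\quad-\frac12\int_X\big\langle4\,\db B+\partial A\,,\,\partial A
\big\rangle_\Lambda\,\Omega\,.\label{kah}
\end{align}
If moreover $v\in\mathbb{F}_g$, then
\begin{equation}\label{kahF}
\nabla_GD\,\W_\Omega(g)(v,v)=\int_X\Big[\Tr(V^2\rho^*)
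+\frac12\,|\nabla A|^2+|\nabla^{1,0}A|^2\Big]\,\Omega\,.
\end{equation}
\end{theorem}

Two points need care in comparing this statement with the arXiv text of
\cite{Pal1}. First, the product of $2$-forms in (\ref{kah}) must be
$\langle\cdot,\cdot\rangle_\Lambda$. This is the normalization for which the
identity $|\partial A|^2=|\nabla^{1,0}A|^2$ used there is true, although the
appendix of that paper announces the tensor metric, which is twice as large.
Second, the last term of (\ref{kahF}) is printed there as $|\nabla^{0,1}A|^2$.
This is a misprint, since Pali's general formula specializes to (\ref{kahF}). An
example in our appendix shows that the theorem is false with either of these
alternative readings.

Our proof also shows what the symmetry of $\dot J_0$ is needed for.

\begin{proposition}\label{gen}
Let $(g_t,J_t)_t$ be any smooth family of K\"ahler structures through $(g,J)$ and
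let $K$ be the $g$-anti-symmetric part of $\dot J_0$. Then formula
{\rm(\ref{kah})} holds after adding $-\frac12\int_X|\nabla K|^2\,\Omega$ to its
right hand side.
\end{proposition}

The proof in \cite{Pal1} expands the norm of the \emph{symmetrization} of
$\nabla v$. This requires several lemmas on the symmetries of the complex
components of $\nabla v$, and a computation of the mixed term in holomorphic
geodesic coordinates. We use the \emph{alternation} $d^\nabla V$ instead. The
K\"ahler condition bears directly on this tensor and gives
$d^\nabla V=\db B+\partial A$. The mixed term in (\ref{kah}) is then just the
cross term of the square $|d^\nabla V|_\Lambda^2$.

The ingredients have earlier sources. Lemma \ref{ric} is the integrated form of
\cite[Lemma 1]{Pal1}, and Section \ref{sec-riem} condenses the corresponding
arguments of that paper. The equations $\partial B=0$, $\db A=0$, which are
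equivalent to the last assertion of Lemma \ref{type}, were found in
\cite[Section 5]{Pal1}, also by differentiating $\nabla J=0$. The use of
$|d^\nabla V|^2$ in second variation problems is classical for Einstein metrics
(see \cite{Koi} and \cite[Chapter 12]{Bes}). The splitting (\ref{split}) below is
familiar from the variation of the spin connection (see \cite{Bo-Ga} and
\cite{Wan}). The only results we use without proof are the textbook formulas
(\ref{conn}) and (\ref{palatini}).

\section{The variation of the $\Omega$-Bakry-Emery-Ricci tensor}

Let $(g_t)_t$ be a smooth family of metrics. We omit the index $t$ and we write
$v:=\dot g$, $V:=g^{-1}v$ and $C:=\dot\nabla$. Components refer to an orthonormal
frame, with $C_{e_i}e_j=C^k_{ij}\,e_k$, and repeated indices are summed. The
variations of the connection and of the Ricci tensor are
(see \cite[Theorem 1.174]{Bes})
\begin{align}
2\,C^k_{ij}&=\nabla_iv_{jk}+\nabla_jv_{ik}-\nabla_kv_{ij}\,,\label{conn}\\
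\Big(\frac{d}{dt}\Ric(g)\Big)_{ij}&=\nabla_kC^k_{ij}-\nabla_iC^k_{kj}\,.
\label{palatini}
\end{align}

\begin{lemma}\label{ric}
For every smooth symmetric $2$-tensor $w$,
\[
-\int_X\langle w,\dot\rho\rangle\,\Omega=\int_X(\nabla_kw_{ij})\,C^k_{ij}\,\Omega\,.
\]
\end{lemma}

\begin{proof}
The definition of $f$ gives $2\dot f=\Tr V$. Hence $C^k_{kj}=\nabla_j\dot f$ by
(\ref{conn}). The variation of $\nabla df$ has components
$\nabla_i\nabla_j\dot f-C^k_{ij}\nabla_kf$. Adding (\ref{palatini}) we find
\[
\dot\rho_{ij}=\nabla_kC^k_{ij}-C^k_{ij}\nabla_kf
=e^f\,\nabla_k\big(e^{-f}C^k_{ij}\big)\,.
\]
Since $\Omega=e^{-f}dV_g$, an integration by parts ends the proof.
\end{proof}

\section{The Hessian of $\W$ over the space of Riemannian metrics}\label{sec-riem}

We first check the well known form of the geodesics of $G$. For a family
$u=(u_t)_t$ of symmetric $2$-tensors along $(g_t)_t$, with $U:=g^{-1}u$, put
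\[
\frac{Du}{dt}:=\dot u-\frac12\big(v\,g^{-1}u+u\,g^{-1}v\big)
=g\Big(\dot U+\frac12\,[V,U]\Big)\,.
\]
This connection is torsion free, because the term subtracted from $\dot u$ is
symmetric in $u$ and $v$. It preserves $G_g(u,u)=\int_X\Tr(U^2)\,\Omega$, because
$\Tr([V,U]\,U)=0$. It is therefore the Levi-Civita connection of $G$. Taking
$u=v$ we see that the geodesics are the curves $g_t=g_0\,e^{tV}$ along which $V$
is constant.

\begin{proof}[Proof of Theorem \ref{riem}]
Integration by parts gives
$\int_X|\nabla f|^2\,\Omega=\int_X\Tr_g(\nabla df)\,\Omega$, and so
\[
\W_\Omega(g)=\int_X\big(\Tr\rho^*+2f-m\big)\,\Omega\,.
\]
We differentiate twice along the geodesic with initial velocity $v$, using
\[
\frac{d}{dt}\,\rho^*=-V\rho^*+g^{-1}\dot\rho\,,\qquad 2\dot f=\Tr V\,.
\]
Lemma \ref{ric} with $w=g$ shows that $\int_X\Tr(g^{-1}\dot\rho)\,\Omega=0$. We
obtain Perelman's first variation formula and then, since $V$ is constant, its
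derivative:
\begin{align*}
\frac{d}{dt}\,\W_\Omega(g_t)&=\int_X\Tr\big(V-V\rho^*\big)\,\Omega\,,\\
\frac{d^2}{dt^2}\,\W_\Omega(g_t)&=\int_X\Big[\Tr(V^2\rho^*)
-\langle v,\dot\rho\rangle\Big]\,\Omega\,.
\end{align*}
It remains to apply Lemma \ref{ric} with $w=v$. Indeed (\ref{conn}) and
(\ref{alt}) give
\[
(\nabla_kv_{ij})\,C^k_{ij}
=\big\langle\nabla V,(\nabla V)^\tau\big\rangle-\frac12\,|\nabla V|^2
=\frac12\,|\nabla V|^2-|d^\nabla V|_\Lambda^2\,.\qedhere
\]
\end{proof}

\section{A property of the variations of K\"ahler structures}

For $\xi\in T_X$ let $S_\xi$ be the anti-symmetric endomorphism defined by
\[
g(S_\xi\eta,\zeta):=g\big(d^\nabla V(\eta,\zeta),\xi\big)
=(\nabla_\eta v)(\zeta,\xi)-(\nabla_\zeta v)(\eta,\xi)\,.
\]
Then formula (\ref{conn}) reads
\begin{equation}\label{split}
2\,C_\xi=\nabla_\xi V+S_\xi\,.
\end{equation}

\begin{lemma}\label{type}
Let $(g_t,J_t)_t$ be a smooth family of K\"ahler structures and let $K$ be the
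anti-symmetric part of $\dot J_0$. Then at $t=0$ we have
\begin{equation}\label{comm}
[J,S_\xi]=2\,\nabla_\xi K\,.
\end{equation}
In particular, if $\dot J_0$ is symmetric, then
$d^\nabla V(J\cdot,J\cdot)=d^\nabla V$.
\end{lemma}

\begin{proof}
Differentiating $g_t(J_t\cdot,\cdot)+g_t(\cdot,J_t\cdot)=0$ we get
$\dot J+\dot J^T=[J,V]$, that is $2\dot J=[J,V]+2K$. Differentiating
$\nabla_{g_t}J_t=0$ and inserting (\ref{split}) we get
\[
0=2\,[C_\xi,J]+2\,\nabla_\xi\dot J
=[\nabla_\xi V+S_\xi,J]+[J,\nabla_\xi V]+2\,\nabla_\xi K\,.
\]
The terms in $\nabla_\xi V$ cancel, which proves (\ref{comm}). If $K=0$, then
every $S_\xi$ commutes with $J$, and so
$g(S_\xi J\eta,J\zeta)=g(S_\xi\eta,\zeta)$.
\end{proof}

\section{The Hessian of $\W$ along K\"ahler structures}

We now evaluate pointwise the two norms in (\ref{hess}).

\begin{proof}[Proof of Theorem \ref{main}]
Given two signs $a,b$, say that a $T_X$-valued bilinear form $P$ has parity
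$(a,b)$ if
\[
P(J\xi,\eta)=a\,JP(\xi,\eta)\,,\qquad P(\xi,J\eta)=b\,JP(\xi,\eta)\,.
\]
Forms of different parities are orthogonal, since $a$ and $b$ are eigenvalues of
the isometric involutions $P\mapsto-JP(J\cdot,\cdot)$ and
$P\mapsto-JP(\cdot,J\cdot)$. As $J$ is parallel, the four terms of
\begin{equation}\label{four}
\nabla V=\nabla^{1,0}B+\nabla^{0,1}B+\nabla^{1,0}A+\nabla^{0,1}A
\end{equation}
have parities $(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$ respectively.

A form $P$ of parity $(a,b)$ satisfies $P(J\cdot,J\cdot)=-ab\,P$. Thus the
$J$-invariant part of $d^\nabla V$ is the alternation of the two middle terms of
(\ref{four}), and Lemma \ref{type} gives
\begin{equation}\label{oneone}
d^\nabla V=\db B+\partial A\,.
\end{equation}
If $P$ is one of the two middle terms, then $P$ and $P^\tau$ have different
parities. Hence by (\ref{alt})
\begin{equation}\label{norms}
|\db B|_\Lambda^2=|\nabla^{0,1}B|^2\,,\qquad
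|\partial A|_\Lambda^2=|\nabla^{1,0}A|^2\,.
\end{equation}
The covariant derivatives of $B$ are symmetric endomorphisms commuting with $J$,
so $J\nabla_{J\xi}B$ is anti-symmetric. Therefore $\nabla^{1,0}_\xi B$ is the
transpose of $\nabla^{0,1}_\xi B$, and the first two terms of (\ref{four}) have
the same norm. It follows that
\begin{equation}\label{pyth}
|\nabla V|^2=2\,|\db B|_\Lambda^2+|\partial A|_\Lambda^2+|\nabla^{0,1}A|^2\,.
\end{equation}
From (\ref{oneone}) and (\ref{pyth}) we conclude that
\[
\frac12\,|\nabla V|^2-|d^\nabla V|_\Lambda^2
=\frac12\,|\nabla^{0,1}A|^2-2\,\langle\db B,\partial A\rangle_\Lambda
-\frac12\,|\partial A|_\Lambda^2\,.
\]
Inserting this in (\ref{hess}) proves (\ref{kah}). If $v\in\mathbb{F}_g$, then
$\db B=-\partial A$ by (\ref{oneone}), and the right hand side becomes
\[
\frac12\,|\nabla^{0,1}A|^2+\frac32\,|\nabla^{1,0}A|^2
=\frac12\,|\nabla A|^2+|\nabla^{1,0}A|^2\,.
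\]
This proves (\ref{kahF}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
The symmetry of $\dot J_0$ was used only in (\ref{oneone}). In general
$d^\nabla V$ also has the $J$-anti-invariant part $\alpha:=\partial B+\db A$,
which is orthogonal to $\db B+\partial A$. So the integrand acquires the term
$-|\alpha|_\Lambda^2$. By (\ref{comm}),
\begin{align*}
2\,g\big((\nabla_\xi K)\eta,\zeta\big)
&=-\,g\big(d^\nabla V(J\eta,\zeta)+d^\nabla V(\eta,J\zeta),\xi\big)\\
&=-\,2\,g\big(\alpha(J\eta,\zeta),\xi\big)\,.
\end{align*}
Hence $|\nabla K|^2=2\,|\alpha|_\Lambda^2$.
\end{proof}

\section{Appendix. An example over a flat torus}

This section justifies the two comments made after Theorem \ref{main}. It is not
used in the proofs.

Let $X=\mathbb{C}/(\mathbb{Z}+i\mathbb{Z})$ with its flat K\"ahler structure
$(g,J)$. Choose a smooth real function $\varphi$ equal to
$\operatorname{Re}z^3$ on a small disc $N$ around $0$, and put
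$v:=\nabla d\varphi$. Since $g$ is flat, $v\in\mathbb{F}_g$. The pairs
\[
g_t:=g\big(e^{tV/2}\cdot,e^{tV/2}\cdot\big)\,,\qquad
J_t:=e^{-tV/2}J\,e^{tV/2}
\]
are almost Hermitian structures on a real surface, hence K\"ahler structures. We
have $\dot g_0=v$ and $2\dot J_t=[J_t,V]$. This commutator is $g_t$-symmetric for
all $t$, because $V$ is $g_t$-symmetric and $J_t$ is $g_t$-anti-symmetric. So the
hypotheses of \cite[Theorem 2]{Pal1} hold for every $\Omega$.

Here $B=\frac12(\Delta\varphi)\,\mathbb{I}$, with
$\Delta\varphi:=\Tr_g\nabla d\varphi$, and $\partial A=-\db B$. By (\ref{norms}),
\[
|\nabla^{1,0}A|^2=|\partial A|_\Lambda^2=|\db B|_\Lambda^2
=\frac12\,|\nabla B|^2=\frac14\,|d\Delta\varphi|^2\,.
\]
The function $\Delta\varphi$ vanishes on $N$. It does not vanish identically,
since $\varphi$ is not constant. Thus $\partial A\not\equiv0$, and the second line
of (\ref{kah}) equals $\frac32\int_X|\partial A|_\Lambda^2\,\Omega>0$. The tensor
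metric on $2$-forms would double this term and leave the others unchanged, so
(\ref{kah}) would fail.

On $N$ we have $\nabla^{1,0}A=0$, while
$|\nabla^{0,1}A|^2=|\nabla^3\varphi|^2=144$. Take $\Omega=(\chi+\delta)\,dV_g$,
where $\chi\geqslant0$ is a non-zero smooth function supported in $N$ and
$\delta>0$ is small. Then
\[
\int_X|\nabla^{0,1}A|^2\,\Omega>\int_X|\nabla^{1,0}A|^2\,\Omega\,.
\]
Hence $\nabla^{1,0}$ cannot be replaced by $\nabla^{0,1}$ in (\ref{kahF}).

\end{document}
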